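\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}

\title{A short proof of the uniform bound for a thermo-diffusive system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leontev and Ryzhik have shown that the temperature in a thermo-diffusive system with
bounded initial data stays bounded for all times. We give a short proof of their theorem,
based on the maximum principle and the Duhamel formula.
\end{abstract}

\section{Introduction}

This note concerns the thermo-diffusive system
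\begin{equation}\label{system}
\begin{aligned}
u_t&=\nu\Delta u-ug(v),\\
v_t&=\kappa\Delta v+ug(v),
\end{aligned}
\qquad t>0,~~x\in\Rm^d,
\end{equation}
for a fuel concentration $u$ and a temperature $v$, with diffusivities $\nu,\kappa>0$.
The initial data are measurable and satisfy, for some $K\ge1$,
\begin{equation}\label{data}
0\le u_0(x)\le K,\qquad 0\le v_0(x)\le K.
\end{equation}
The reaction rate $g\in C^1([0,\infty))$ is subject to the conditions
\begin{equation}\label{rate}
g(0)=0,\qquad 0\le g(v)\le c_2e^{Zv^\rho},\qquad \liminf_{v\to\infty}g(v)>0,
\end{equation}
with $c_2,Z>0$ and $\rho\in(0,1)$. The last of these lets us fix $\vartheta>K$ and $h>0$
such that
\begin{equation}\label{hot}
g(v)\ge h\quad\hbox{for all $v\ge\vartheta$.}
\end{equation}

We take for granted only the standard local theory, which follows from the contraction mapping
theorem, the comparison principle and interior parabolic regularity (see, for instance,
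\cite[Lemma~1.2]{Wang}). It gives a unique maximal mild solution on an interval $[0,T_*)$ that is
bounded on $[0,T]\times\Rm^d$ for each $T<T_*$. This solution satisfies
\[
0\le u(t,x)\le K,\qquad v(t,x)\ge0,
\]
and $v$ is unbounded if $T_*<\infty$. On each strip $[t_0,T]\times\Rm^d$ with $0<t_0<T<T_*$, the functions
$u$ and $v$ are bounded and continuous, as are their derivatives up to order one in $t$ and
order two in~$x$.

Our aim is a new proof of the following result of~\cite{LR}.

\begin{theorem}\label{thm}
Assume \eqref{data} and \eqref{rate}. Then the solution to \eqref{system} is global, and there is a
constant $C_0$ such that
\begin{equation}\label{bound}
0\le v(t,x)\le C_0\quad\hbox{for all $t>0$ and $x\in\Rm^d$.}
\end{equation}
The lower bound is strict unless $v_0=0$ almost everywhere, in which case $v\equiv0$.
For $\kappa\ge\nu$, the constant $C_0$ can be chosen independent of $\kappa$ and $\nu$.
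\end{theorem}

The last assertion is not in~\cite{LR} and is a by-product of the proof.

When $\kappa\le\nu$, the bound \eqref{bound} comes from a comparison of two heat kernels, due to
Martin and Pierre~\cite{MP}. The case $\kappa>\nu$ has a longer history. Collet and Xin~\cite{CX}
showed that $v$ grows at most like $\log\log t$ for power nonlinearities, and Herrero, Lacey and
Vel\'azquez~\cite{HLV} obtained global existence for exponential ones. Chen and Qi~\cite{CQ} found a
uniform bound for $g(v)=v$ and $u_0\equiv1$ in one dimension. La, Roquejoffre and Ryzhik~\cite{LRR}
proved \eqref{bound} in all dimensions when $g$ is positive on $(0,\infty)$, $g'(0)>0$, and $u_0+v_0$ is
bounded away from zero.

Leontev and Ryzhik~\cite{LR} removed these restrictions, and thereby covered ignition
nonlinearities. Their proof reduces \eqref{bound} to a bound on local averages, by means of a
parabolic BMO estimate and the John--Nirenberg inequality. The averages are then controlled by a
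smoothed Martin--Pierre inequality, a fuel loss lemma for the fundamental solution of the first
equation, and an iterated Duhamel expansion over hot and cold sets. Wang~\cite{Wang} kept the second
part of this scheme and refined the first, which extends the theorem to $\rho<\kappa/(\kappa-\nu)$.
Douaifia and Abdelmalek~\cite{DA} reached the same range in bounded convex domains without BMO, but
their treatment of long times needs the domain to be bounded. We do not pursue the range $\rho\ge1$ here.

The proof below needs none of the five tools from~\cite{LR} just listed. We average the enthalpy $u+v$ with the
resolvent $\cR=(I-\ell^2\Delta)^{-1}$. The source term in the enthalpy equation is a positive
multiple of $-\Delta u$, and averaging turns it into a term with a \emph{pointwise} upper bound:
\[
-\cR\Delta u=\ell^{-2}(u-\cR u)\le\ell^{-2}u.
\]
For large $\ell$, the reaction term dominates this wherever $v\ge\vartheta$. As a result,
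\[
\Phi=2\cR(u+v)-v
\]
is a subsolution to the heat equation on that set, and the maximum principle bounds $v$ in terms
of $v-\cR v$. This is Lemma~\ref{lem-max}. The Duhamel formula then shows that $v-\cR v$ is at most
logarithmic in the size of the reaction rate, uniformly in time. This is Lemma~\ref{lem-log}.
Together, they give $\sup v\le C+C(\sup v)^\rho$.

Several ideas here have precedents. The distinction between hot and cold regions is central
in~\cite{LR}. Applying a resolvent to an equation to prepare it for the comparison
principle is a device used by Fujie and Jiang~\cite{FJ} for chemotaxis. Lemma~\ref{lem-log} is a
logarithmic interpolation inequality in the spirit of Brezis and Gallouet~\cite{BG}. Its closest
relative is \cite[Theorem~2.3]{DA}, where the Duhamel integral is also cut at a short time, and the
resulting logarithmic bound is closed in the same way. The subsolution $\Phi$, which takes care of
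long times in the whole space, appears to be new.

Section~\ref{sec-averages} contains the maximum principle argument and derives Theorem~\ref{thm}
from the two lemmas. The proof of Lemma~\ref{lem-log} occupies Section~\ref{sec-log}.

\section{The Martin--Pierre trick and resolvent averages}\label{sec-averages}

\subsection{The case $\kappa\le\nu$}

Write $q=ug(v)\ge0$, and let $\cS_a(t)$ be the convolution with the heat kernel
\[
G_a(t,x)=(4\pi at)^{-d/2}e^{-|x|^2/(4at)}.
\]
The Duhamel formulas for \eqref{system} read
\begin{equation}\label{duhamel}
u(t)=\cS_\nu(t)u_0-\int_0^t\cS_\nu(s)q(t-s)\,ds,\qquad
v(t)=\cS_\kappa(t)v_0+\int_0^t\cS_\kappa(s)q(t-s)\,ds.
\end{equation}
In particular, $v(t)\ge\cS_\kappa(t)v_0>0$ unless $v_0=0$ almost everywhere. In that
exceptional case, $g(0)=0$ and uniqueness give $v\equiv0$. So only the upper bound
in~\eqref{bound} is at issue.

For $\kappa\le\nu$, we repeat the argument of~\cite{MP}. The first integral in \eqref{duhamel} is at most $K$
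because $u\ge0$. Since $G_\kappa\le(\nu/\kappa)^{d/2}G_\nu$, it follows that
\[
v\le K+(\nu/\kappa)^{d/2}K.
\]
Hence $T_*=\infty$, and the theorem holds in this case. From now on, $\kappa>\nu$.

\subsection{A maximum principle for the averaged enthalpy}

Adding the two equations in \eqref{system}, we see that the enthalpy $z=u+v$ solves
\begin{equation}\label{enthalpy}
z_t-\kappa\Delta z=-(\kappa-\nu)\Delta u.
\end{equation}
We will average it with the operator
\begin{equation}\label{resolvent}
\cR=(I-\ell^2\Delta)^{-1}=\int_0^\infty e^{-s}\cS_1(\ell^2s)\,ds,\qquad
\ell^2=\frac{2(\kappa-\nu)}{h}.
\end{equation}
This is the convolution in $x$ with a probability density. It therefore preserves upper and lower
bounds by constants, and commutes with $\partial_t$ and $\Delta$. On functions with two bounded continuous
derivatives, an integration by parts in $s$ gives
\begin{equation}\label{identity}
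I-\cR=-\ell^2\cR\Delta.
\end{equation}
Fix $T\in(0,T_*)$, and measure the distance from the temperature to its average by
\[
\omega_T=\sup_{0<t\le T}\|v(t)-\cR v(t)\|_{L^\infty}.
\]

\begin{lemma}\label{lem-max}
We have $v\le\vartheta+2K+4\omega_T$ on $(0,T]\times\Rm^d$.
\end{lemma}

\noindent{\bf Proof.}
Set $\Phi=2\cR z-v$. Since $\Phi-v=2\cR u+2(\cR v-v)$, we have
\begin{equation}\label{close}
v-2\omega_T\le\Phi\le v+2K+2\omega_T.
\end{equation}
By \eqref{enthalpy}, \eqref{identity} and the choice of $\ell$,
\begin{equation}\label{subsolution}
\Phi_t-\kappa\Delta\Phi=-2(\kappa-\nu)\cR\Delta u-ug(v)=h(u-\cR u)-ug(v)\le u\,(h-g(v)).
\end{equation}
According to \eqref{hot}, the right side is non-positive wherever $v\ge\vartheta$.

As $\vartheta>K$ and $q$ is bounded up to time $T$, \eqref{duhamel} provides $t_0\in(0,T)$ such that
$v<\vartheta$ for $0<t\le t_0$. Given $\delta>0$, the function
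\[
\Phi_\delta(t,x)=\Phi(t,x)-\delta\big(|x|^2+(2d\kappa+1)t\big)
\]
attains its maximum over $[t_0,T]\times\Rm^d$. At a maximum point, either $t=t_0$, or
$\Phi_t-\kappa\Delta\Phi\ge\delta>0$. In both cases $v<\vartheta$ at that point, so \eqref{close} shows that
the maximum is at most $\vartheta+2K+2\omega_T$. Letting $\delta\to0$, we get
$\Phi\le\vartheta+2K+2\omega_T$ on $[t_0,T]\times\Rm^d$. The first inequality in \eqref{close} now gives the
claim.~$\Box$

\subsection{A logarithmic bound on $\omega_T$ is sufficient}

The other half of the argument is the following estimate, whose proof we defer to
Section~\ref{sec-log}.

\begin{lemma}\label{lem-log}
If $\gamma>0$ and $g(v)\le\gamma$ on $(0,T]\times\Rm^d$, then
\[
\omega_T\le5K+10d^2K\log\Big(1+\frac\gamma h\Big).
\]
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thm}.}
Let $M_T<\infty$ be the supremum of $v$ over $(0,T]\times\Rm^d$. The two lemmas combine to give
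\begin{equation}\label{main}
M_T\le\vartheta+22K+40d^2K\log\Big(1+\frac\gamma h\Big).
\end{equation}
By \eqref{rate}, we may take $\gamma=c_2\exp(ZM_T^\rho)$. Then $M_T\le A+BM_T^\rho$, where
\[
A=\vartheta+22K+40d^2K\log\Big(1+\frac{c_2}{h}\Big),\qquad B=40d^2KZ.
\]
Since $\rho<1$, we conclude that
\[
M_T\le C_0:=\max\big\{2A,\,(2B)^{1/(1-\rho)}\big\}.
\]
This constant does not depend on $T$, $\kappa$ or $\nu$. Thus $T_*=\infty$, and \eqref{bound} holds.~$\Box$

\medskip
We remark that the lower bound $g\ge h$ is used only on the interval $[\vartheta,M_T]$. When $M_T\ge\vartheta$, one may therefore
apply \eqref{main} with $h=\min_{[\vartheta,M_T]}g$, if this is positive, and $\gamma=\max_{[0,M_T]}g$. Consequently,
\eqref{bound} holds for every non-negative $C^1$ rate that is positive for large $v$ and satisfies
$\log g(v)=o(v)$ as $v\to\infty$, because then $\log(1+\gamma/h)=o(M_T)$. This includes rates that decay at
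infinity, such as $g(v)=v/(1+v^2)$.

\section{The proof of Lemma~\ref{lem-log}}\label{sec-log}

In this section, $\cS=\cS_\kappa$, and $\|\cdot\|$ is the operator norm on $L^\infty(\Rm^d)$.
We begin with a bound on the heat semi-group. Since $\int|x|^2G_\kappa(s,x)\,dx=2d\kappa s$, we have
\[
\|\Delta\cS(s)\|\le\int_{\Rm^d}\Big|\frac{|x|^2}{4\kappa^2s^2}-\frac{d}{2\kappa s}\Big|\,G_\kappa(s,x)\,dx
\le\frac{d}{\kappa s}.
\]
Put $N(s)=(\kappa-\nu)\|(I-\cR)\Delta\cS(s)\|$. As $\|I-\cR\|\le2$, we get $N(s)\le2d/s$. On the other
hand, \eqref{identity} gives
\[
(I-\cR)\Delta\cS(s)=-\ell^2\cR\big[\Delta\cS(s/2)\big]^2,
\]
and $\ell^2\le2\kappa/h$, so that $N(s)\le8d^2/(hs^2)$. Multiplying the second bound by $hs$ and adding
the first, we arrive at
\begin{equation}\label{kernel}
N(s)\le\frac{10d^2}{s(1+hs)},\qquad s>0.
\end{equation}

Now set $\eps=1/\gamma$, so that $0\le q\le K/\eps$ up to time $T$, and let $t\in(0,T]$. If $t\le2\eps$, then
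\eqref{duhamel} gives $0\le v(t)\le3K$. Hence $|v(t)-\cR v(t)|\le3K$, as required.

Suppose that $t>2\eps$. We apply the Duhamel formula to $v$ on the time interval $[t-\eps,t]$, and to the enthalpy
equation \eqref{enthalpy} on $[\eps,t-\eps]$:
\begin{align*}
v(t)&=\cS(\eps)v(t-\eps)+\int_0^\eps\cS(s)q(t-s)\,ds,\\
\cS(\eps)z(t-\eps)&=\cS(t-\eps)z(\eps)-(\kappa-\nu)\int_\eps^{t-\eps}\Delta\cS(s)u(t-s)\,ds.
\end{align*}
Substituting $v(t-\eps)=z(t-\eps)-u(t-\eps)$ in the first line leads to
\begin{equation}\label{split}
v(t)=b-(\kappa-\nu)\int_\eps^{t-\eps}\Delta\cS(s)u(t-s)\,ds,
\end{equation}
where
\[
b=\cS(t-\eps)z(\eps)-\cS(\eps)u(t-\eps)+\int_0^\eps\cS(s)q(t-s)\,ds.
\]
By \eqref{duhamel}, $v(\eps)\le2K$, so the three terms in $b$ take values in $[0,3K]$, $[-K,0]$ and $[0,K]$,
respectively. Thus $-K\le b\le4K$, and $|b-\cR b|\le5K$. Finally, we apply $I-\cR$ to \eqref{split}, and use
\eqref{kernel} and $0\le u\le K$:
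\[
|v(t)-\cR v(t)|\le5K+10d^2K\int_\eps^\infty\frac{ds}{s(1+hs)}
=5K+10d^2K\log\Big(1+\frac{1}{h\eps}\Big).
\]
Since $1/\eps=\gamma$, this proves Lemma~\ref{lem-log}.~$\Box$

\begin{thebibliography}{99}

\bibitem{BG} H. Brezis and T. Gallouet, Nonlinear Schr\"odinger evolution equations,
\emph{Nonlinear Anal.} {\bf 4} (1980), 677--681.

\bibitem{CQ} X. Chen and Y. Qi, Propagation of local disturbances in reaction diffusion systems
modeling quadratic autocatalysis, \emph{SIAM J. Appl. Math.} {\bf 69} (2008), 273--282.

\bibitem{CX} P. Collet and J. Xin, Global existence and large time asymptotic bounds of $L^\infty$
solutions of thermal diffusive combustion systems on $\Rm^n$,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 23} (1996), 625--642.

\bibitem{DA} R. Douaifia and S. Abdelmalek, Global existence and uniform bounds for
reaction-diffusion systems with super-exponential nonlinearities on bounded domains,
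arXiv:2612.17022 (2026).

\bibitem{FJ} K. Fujie and J. Jiang, Comparison methods for a Keller--Segel-type model of pattern
formations with density-suppressed motilities, arXiv:2001.01288 (2020).

\bibitem{HLV} M. A. Herrero, A. A. Lacey and J. J. L. Vel\'azquez, Global existence for
reaction-diffusion systems modelling ignition,
\emph{Arch. Ration. Mech. Anal.} {\bf 142} (1998), 219--251.

\bibitem{LRR} J. La, J.-M. Roquejoffre and L. Ryzhik, A uniform bound for solutions to a
thermo-diffusive system, \emph{Arch. Ration. Mech. Anal.} (2024); arXiv:2304.08922.

\bibitem{LR} K. Leontev and L. Ryzhik, On the uniform bound of solutions to a thermo-diffusive
system, arXiv:2608.19111 (2026).

\bibitem{MP} R. H. Martin and M. Pierre, Nonlinear reaction-diffusion systems, in
\emph{Nonlinear Equations in the Applied Sciences}, Math. Sci. Engrg. {\bf 185},
Academic Press, 1992, 363--398.

\bibitem{Wang} W. Wang, Uniform bounds for a thermo-diffusive system beyond exponential growth,
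arXiv:2609.06741 (2026).

\end{thebibliography}

\end{document}
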